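# DNA Storage with Short Molecules and Noisy Reads: Capacity and Storage Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** When DNA molecules are too short to carry an index, data can still be stored in their concentrations. The capacity of this regime is known for error-free reads, but no converse has accounted for sequencing noise. We find the capacity in closed form for every invertible substitution matrix with positive entries and for every binary-input channel, in both cases together with random deletions. For every binary-input memoryless channel, symmetric or not, we also give a single-letter formula for the growth exponent of the number of stored bits at all molecule lengths. It rests on a new multiplicativity theorem for the spectrum of a channel. Finally, we show that a computable formula for this exponent over all alphabets would compute the Shannon capacity of every graph.

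## 1 Introduction

A DNA storage system writes data on a pool of short molecules and recovers it from noisy, unordered reads of a random sample. Shomorony and Heckel [1] modeled the pool as $M$ strings of length $L=\beta\log M$. They showed that, in a low-noise regime, it is optimal to put an index on each string.

An index takes $\log M$ bits, so this scheme fails when a molecule cannot carry that many. The discussion in [1] asks how much can be stored on such short molecules, which are easier to make. It also asks about cheaper technologies with more errors, including deletions. We study these questions together.

Over an alphabet of size $q$ there are $q^L$ possible strings. If $q^L<M$, the message must be written in their histogram, and read errors mix the bins of this histogram. The encoder can reduce the mixing by its choice of strings. A converse must therefore control every distribution on the $q^L$ strings, including those with no product structure.

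### 1.1 Contributions

**Capacity with short molecules.** As in [1], we divide the number of stored bits by $q^LL$. Suppose that each symbol is deleted with probability $d$ and otherwise passes through an invertible $q\times q$ channel $W$ with positive entries. We prove that the capacity is

$$
\tilde C=\frac12\left[\frac1\beta-\log q+\log(1-d)+\frac1q\log\frac{(\det W)^2}{\operatorname{cap}(W)}\right]^+,
\qquad
\operatorname{cap}(W)=\inf_{a>0}\frac{\prod_y\sum_x a(x)W(y|x)}{\prod_x a(x)} .
$$

This holds for every $\beta$ and does not depend on the sampling distribution. A corresponding formula holds for binary-input channels with any finite output alphabet. In both cases it is optimal to discard every read that has lost a symbol.

**Storage exponent for binary inputs.** Between the range where $\tilde C>0$ and the range where indexing works, both notions of capacity vanish. The best codes still store $M^{\alpha+o(1)}$ bits for some exponent $\alpha$. For every binary-input memoryless channel and every $\beta$, we prove that

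$$
\alpha=\inf_{p>0}\frac{p+\beta F(p)}{1+p},
$$

where $F(p)$ is the single-letter function in Theorem 3.

**Larger alphabets.** The same formula holds for every discrete memoryless channel with a multi-letter $F$. We show that in this generality $\alpha$ determines the Shannon capacity of an arbitrary graph.

### 1.2 Related literature

For error-free reads, the capacity $\frac12(1/\beta-\log q)$ was conjectured in [2]. Gerzon, Shomorony and Weinberger [3] proved the converse, and achievability for part of the range of $\beta$. Tamir, Weinberger and Guillén i Fàbregas [4] completed the proof.

The closest work is [5]. For $2/3<\beta\log q<1$, and under conditioning assumptions, it shows that substitution noise costs at most $-\frac1{2q}\log\det(WW^{\mathsf T})$. Its converse is the noiseless one, and it lists deletions and the remaining values of $\beta$ as open. Our formula shows that, for positive invertible $W$ and positive capacity, this loss is exact if and only if $W$ is doubly stochastic. Su, Wang and Guruswami [6] give a coding scheme that approaches the loss of [5]. Concatenated codes for symmetric channels with positive zero-undetected-error capacity appear in [7]. For long molecules, see [8, 9].

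We use several ideas from elsewhere.

- Covering converses go back to Yang and Barron [10]. Tang and Polyanskiy [11] used them for the noisy permutation channel.
- The eigenvalues of our matrix $T_a$ are the principal inertia components [12]. Han and Niles-Weed [13] used this matrix to compare shuffled and independent samples.
- We compare a channel with an erasure channel as in [14], and we round by passing to a vertex of a polytope as in [15].
- The quantity $\operatorname{cap}(W)$ comes from matrix scaling [16]. Our functional $\Psi_p$ is a restriction of Arimoto's expression for Rényi capacity [17].
- Graph capacities were linked to other vanishing-error problems in [18, 19].

## 2 Problem setting and channel models

Logarithms are to base 2. Fix an alphabet $\mathcal X$ of size $q\ge2$ and a constant $\beta>0$. Let $M=\lfloor 2^{L/\beta}\rfloor$ and $L\to\infty$. A codeword is a list of $M$ strings in $\mathcal X^L$, and the channel acts as follows.

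1. Molecule $i$ is drawn $N_i$ times. The $N_i$ are i.i.d. with law $Q$, which has mean $\lambda>0$ and satisfies $\mathbb E e^{sN_i}<\infty$ for some $s>0$.
2. Each draw passes independently through the *read channel* $V$. This channel deletes each symbol independently with probability $d<1$, and sends the survivors through a discrete memoryless channel $W$.
3. The decoder receives the multiset of reads.

When $d=0$, the read channel is the product channel $W^L$.

Consider sequences of codes $\mathcal C$ with vanishing average error probability. The *short-molecule capacity* $\tilde C$ is the supremum of $\liminf \log|\mathcal C|/(q^LL)$. The *storage exponent* $\alpha$ is the supremum of $\liminf \log\log|\mathcal C|/\log M$, taken to be at least $0$.

Our results do not depend on $Q$. They therefore also hold for $\lambda M$ draws with replacement, which with high probability lie between Poisson samples of means $\lambda/2$ and $2\lambda$.

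**The matrix $T_a$.** Let $V$ be any finite channel. A *weight* is a nonzero vector $a\ge0$ on its inputs. Write $aV(y)=\sum_xa(x)V(y|x)$ and $\pi_a(x|y)=a(x)V(y|x)/aV(y)$, with $0/0=0$. Define

$$
A_a(x,y)=\sqrt{V(y|x)\,\pi_a(x|y)},\qquad T_a=T_a(V)=A_aA_a^{\mathsf T}.
$$

For a signed vector $\nu=\sqrt a\,g$, with the product taken entrywise,

$$
g^{\mathsf T}T_ag=\sum_y\frac{(\nu V(y))^2}{aV(y)}. \tag{1}
$$

Thus $T_a$ measures how visible a perturbation of the histogram $a$ is at the output. Its eigenvalues are $\tau_1\ge\tau_2\ge\cdots$. We write $1_B$ both for the indicator of a set $B$ and for the corresponding diagonal projection. The following facts come from (1) and the Cauchy–Schwarz inequality.

- **(T1)** $0\preceq T_a\preceq I$ and $T_a\sqrt a=\sqrt a$. Rescaling $a$ does not change $T_a$.
- **(T2)** $T_{a1_B}\succeq 1_BT_a1_B$.
- **(T3)** If $V'$ is a degraded version of $V$, then $T_a(V')\preceq T_a(V)$.
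- **(T4)** $T_{a\otimes b}(V\otimes V')=T_a(V)\otimes T_b(V')$.

Two lemmas connect $T_a$ to codes. They are proved in Appendices A and B. Let $h^2(P,P')=\sum_y(\sqrt{P(y)}-\sqrt{P'(y)})^2$. A *pool* is the empirical distribution of $M$ strings.

**Lemma 1.** *Let $a$ be a probability vector on $\mathcal X^L$, and let $\Gamma$ be a matrix with $(\Gamma\Gamma^{\mathsf T})(x,x)\le a(x)$ for all $x$. Suppose that $\Gamma^{\mathsf T}T_a\Gamma$ has $n+1\ge2$ eigenvalues that are at least $\gamma$, and that $M\gamma\ge L^5$. Then there is a code with error probability $o(1)$ and*

$$
\log|\mathcal C|\ge\frac n2\log\frac{M\gamma}{eL^4}-1 .
$$

**Lemma 2.** *Let $\mathcal N$ be a finite set of output distributions. Suppose that every pool $\mu$ satisfies $\operatorname{tr}T_\mu\le t$, and $h^2(\mu V,P)\le\epsilon$ for some $P\in\mathcal N$. Then every code with error probability $P_e$ satisfies*

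$$
(1-P_e)\log|\mathcal C|\le\log|\mathcal N|+O(LM\epsilon+L^2t).
$$

## 3 Storage capacity for short molecules

Define

$$
\Delta=\sup_{a>0}\det T_a(W),\qquad \kappa=\log\frac1{1-d}+\frac1q\log\frac1\Delta .
$$

For a square matrix $W$, we have $\Delta=(\det W)^2/\operatorname{cap}(W)$. For a binary-input channel, $\Delta$ equals the contraction coefficient

$$
\eta=\sup_{0<b<1}\ \sum_y\frac{b(1-b)\,\big(W(y|1)-W(y|0)\big)^2}{bW(y|1)+(1-b)W(y|0)} .
$$

**Theorem 1.** *Suppose that one of the following holds:*

1. *$W$ is an invertible $q\times q$ matrix with positive entries;*
2. *$W$ has binary input and $0<\eta<1$;*
3. *$W$ is the identity and $d>0$.*

*Then, for every $\beta>0$,*

$$
\tilde C=\tfrac12\left[1/\beta-\log q-\kappa\right]^+ .
$$

In each case $0<\kappa<\infty$. In the first case this is because the supremum defining $\Delta$ is attained (Appendix C) at a matrix $T_a\neq I$.

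By the AM–GM inequality, $\operatorname{cap}(W)\le1$, with equality exactly when $W$ is doubly stochastic. The gain over [5] can be substantial. A Z-channel with crossover probability $\varepsilon$ has $\eta=1-\varepsilon$. Its loss is $\frac14\log\frac1{1-\varepsilon}$, which is half of what the determinant alone gives.

The theorem follows from a description of the bulk of the spectrum, proved in Appendix C.

**Lemma 3.** *Under the hypotheses of Theorem 1, fix $\delta>0$ and let $L$ be large.*

*(a) Some probability vector $a$ has all its nonzero entries at least $q^{-L}2^{-\delta L}$, and $T_a(V)$ has $(1-\delta)q^L$ eigenvalues that are at least $2^{-L(\kappa+\delta)}$.*

*(b) For every weight $a$ with nonzero entries in $[1/M,1]$, only $O(q^L/L^2)$ eigenvalues of $T_a(V)$ exceed $2^{-L(\kappa-\delta)}$.*

For achievability, take $a$ from part (a) and let $B$ be its support. Apply Lemma 1 with $\Gamma=(q^{-L}2^{-\delta L})^{1/2}1_B$ and $\gamma=q^{-L}2^{-L(\kappa+2\delta)}$. This achieves the rate

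$$
\tfrac{1-\delta}{2}\left(1/\beta-\log q-\kappa-2\delta\right)
$$

whenever it is positive. Now let $\delta\to0$.

### 3.1 Motivation for the converse

An eigenvector with eigenvalue $\tau$ acts as a Gaussian channel with signal-to-noise ratio about $M\tau/q^L$. For a product weight, almost all eigenvalues are close to their geometric mean, which explains the determinant.

The code above uses only strings whose letter frequencies are nearly uniform. The other strings are too few to add dimensions, but they can add interference, and leaving them out gains the factor $\operatorname{cap}(W)$. One might hope to gain again by leaving out further strings. Lemma 3(b) says that no such choice helps.

### 3.2 Converse

Fix $0<\delta<\kappa$ and put $\epsilon=q^L/(ML)$. Given a pool $\mu$, round each nonzero entry up to a power of two, and call the result $a$. Then $a/2\le\mu\le a$, and there are at most $(\log M+2)^{q^L}$ possible vectors $a$.

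For two pools with the same $a$, we have $\mu V+\mu'V\ge aV$. Hence (1) gives

$$
h^2(\mu V,\mu'V)\le\|z_\mu-z_{\mu'}\|^2,\qquad z_\mu=T_a^{1/2}(\mu/\sqrt a),
$$

and $\|\mu/\sqrt a\|\le1$.

For each $a$, choose a maximal set of pools whose points $z_\mu$ are pairwise at least $\sqrt\epsilon$ apart. The open balls of radius $\sqrt\epsilon/2$ around these points are disjoint. They lie in the ellipsoid with semi-axes $2\sqrt{\tau_i+\epsilon/4}$, so there are at most $\prod_i(4+16\tau_i/\epsilon)^{1/2}$ of them.

Let $\mathcal N$ consist of the output laws of all the chosen pools. By Lemma 3(b),

$$
\log|\mathcal N|\le \tfrac12q^LL\left[1/\beta-\log q-\kappa+\delta\right]^++o(q^LL).
$$

The same lemma gives $\operatorname{tr}T_\mu=O(q^L/L^2)$ for every pool. The remainder term in Lemma 2 is therefore $O(q^L)$. Dividing by $q^LL$ and letting $\delta\to0$ completes the proof of Theorem 1. ∎

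## 4 The storage exponent

In this section $d=0$. For a channel $V$, define

$$
\Phi_p(V)=\sup_a\operatorname{tr}T_a(V)^p\quad(p>0),
$$

$$
\Psi_p(V)=\sup_a\sum_x\Big(\sum_yV(y|x)\,\pi_a(x|y)^{1/p}\Big)^p\quad(p\ge1).
$$

Strictly positive weights give the same suprema. To see this, add a vanishing mass to the missing inputs, and use eigenvalue interlacing in the case of $\Phi_p$.

By (T4), $\Phi_p$ is supermultiplicative. Hence

$$
F(p)=\lim_{L\to\infty}\frac1L\log\Phi_p(W^L)=\sup_L\frac1L\log\Phi_p(W^L)
$$

exists and lies in $[0,\log q]$.

### 4.1 The exponent of memoryless read channels

**Theorem 2.** *For every discrete memoryless channel $W$ and every $\beta>0$,*

$$
\alpha=\inf_{p>0}\frac{p+\beta F(p)}{1+p}.
$$

The supremum in $\Phi_p(W^L)$ ranges over all distributions on strings. The main result of this section evaluates it for binary inputs.

**Theorem 3.** *If $W$ has binary input, then*

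$$
F(p)=\begin{cases}\log(1+\eta^p),&0<p\le1,\\[2pt] \log\Psi_p(W),&p\ge1.\end{cases}
$$

Here $\Psi_p(W)$ is a supremum over one real parameter. For the Z-channel and $p>1$, elementary calculus gives

$$
\Psi_p(W)=1+\frac{(1-\varepsilon)^p}{\big(1-\varepsilon^{p/(p-1)}\big)^{p-1}}.
$$

Theorem 3 follows from two lemmas, proved in Appendices D and E.

**Lemma 4.** *Let $W$ have binary input and let $V$ be any finite channel.*

*(a) For $0<p\le1$, $\ \Phi_p(W\otimes V)\le(1+\eta^p)\,\Phi_p(V)$.*

*(b) For $p\ge1$, $\ \Psi_p(W\otimes V)\le\Psi_p(W)\,\Psi_p(V)$.*

**Lemma 5.** *For $p\ge1$ and all finite channels $V$ and $W$, we have $\Phi_p(V)\le\Psi_p(V)$ and $F(p)\ge\log\Psi_p(W)$.*

For $p\le1$, Lemma 4(a) matches the single-letter value $\Phi_p(W)=1+\eta^p$. For $p\ge1$, the lemmas give $\Phi_p(W^L)\le\Psi_p(W^L)\le\Psi_p(W)^L$, together with the matching lower bound on $F(p)$. This proves Theorem 3. It remains to prove Theorem 2.

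### 4.2 Converse

Fix $p$, and let $\Phi=\Phi_p(W^L)$ and $k=\lceil(M^p\Phi)^{1/(1+p)}\rceil$. We show that

$$
(1-P_e)\log|\mathcal C|=O(L^3k), \tag{2}
$$

which gives the upper bound on $\alpha$. If $k>M$, this follows from Fano's inequality and the number of possible codewords. Assume $k\le M$. Every weight satisfies

$$
\tau_{k+1}\le(\Phi/k)^{1/p}\le k/M .
$$

We first show that every pool can be imitated with $k$ strings. Let $\mu$ be a distribution with support size $s>k$. Choose $k$ orthonormal top eigenvectors of $T_\mu$ on this support, one of which is $\sqrt\mu$. Consider the polytope of all $f\in[-1,1]^s$ for which $\sqrt\mu f$ is orthogonal to these eigenvectors.

A vertex $f$ of this polytope has at least $s-k$ coordinates equal to $\pm1$. After changing the sign of $f$ if needed, at least half of them equal $-1$. Then $\mu'=\mu(1+f)$ is a distribution with support size at most $k+(s-k)/2$. By (1),

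$$
h^2(\mu V,\mu'V)\le\sum_y\frac{(\mu'V(y)-\mu V(y))^2}{\mu V(y)}\le\tau_{k+1}\le k/M .
$$

After $O(L)$ repetitions the support has size at most $k$. By the triangle inequality, the output law has moved by $O(L\sqrt{k/M})$ in the metric $h$. Rounding the remaining masses to multiples of $M^{-2}$ moves it by at most $M^{-1/2}$.

We obtain a cover with $\log|\mathcal N|=O(kL)$ and $\epsilon=O(L^2k/M)$. For a pool $\mu$, the matrix $T_\mu$ has rank at most $M$, so $\operatorname{tr}T_\mu\le k+M\tau_{k+1}\le2k$. Lemma 2 now gives (2).

### 4.3 Achievability

Let $\theta=\inf_p(p/\beta+F(p))/(1+p)$. We may assume $\theta>0$.

Call a pair $(R,E)$ of nonnegative numbers *attainable* if, for all large $L$, some probability vector $a$ on $\mathcal X^L$ has both of the following properties:

- its nonzero entries are at least $2^{-O(L)}$;
- $T_a$ has $2^{LR-o(L)}$ eigenvalues that are at least $2^{-LE-o(L)}$.

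By (T4), the attainable pairs form a convex set, which contains $(0,0)$.

Take a weight on $\mathcal X^\ell$ with positive eigenvalues $\tau_i$, and put $P_i\propto\tau_i^p$. Count the eigenvalues of type close to $P$ in its tensor powers, fixing any leftover symbols. This shows that the pair $\big(H(P)/\ell,\,-\sum_iP_i\log\tau_i/\ell\big)$ is attainable. For this pair, $R-pE=\ell^{-1}\log\sum_i\tau_i^p$. Therefore $\sup(R-pE)\ge F(p)$ over attainable pairs.

The minimax theorem gives

$$
\sup_{(R,E)}\min\{R,\,1/\beta-E\}=\min_{0\le s\le1}\ \sup_{(R,E)}\big[(1-s)R+s(1/\beta-E)\big]\ge\theta .
$$

For $0<s<1$, the inequality follows by writing $s=p/(1+p)$. At $s=1$, use $1/\beta\ge\theta$. At $s=0$, use $\sup R\ge\sup_pF(p)\ge\theta$.

Fix $0<\theta'<\theta$ and let $k=\lceil2^{L\theta'}\rceil$. We have found a probability vector $a$, with nonzero entries at least $2^{-O(L)}$, for which $\sigma=\tau_k$ satisfies $M\sigma\ge kL^8$. Let $\Pi$ be the projection onto $k$ top eigenvectors of $T_a$.

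The strings with $\Pi(x,x)\le a(x)/2$ contribute at most $1/2$ to $\operatorname{tr}\Pi=k$. The other strings fall into $O(L)$ classes of the form

$$
B=\{x:\ u/2<\Pi(x,x)/a(x)\le u\}.
$$

One class therefore has $\sum_{x\in B}\Pi(x,x)\ge2\zeta k$ with $\zeta=\Omega(1/L)$. Put

$$
a'=a1_B/a(B),\qquad\Gamma=1_B\Pi/\sqrt{2k}.
$$

Since $a(B)\le2k/u$, we have $a'(x)\ge\Pi(x,x)/(2k)=(\Gamma\Gamma^{\mathsf T})(x,x)$ for $x\in B$. By (T2),

$$
\Gamma^{\mathsf T}T_{a'}\Gamma\succeq\frac{\sigma}{2k}\,(\Pi1_B\Pi)^2 .
$$

The matrix $\Pi1_B\Pi$ has rank at most $k$, norm at most $1$ and trace at least $2\zeta k$. So at least $\zeta k$ of its eigenvalues are at least $\zeta$. Lemma 1 with $\gamma=\sigma\zeta^2/(2k)$ gives $\log|\mathcal C|=\Omega(k/L)$. Letting $\theta'\to\theta$ proves Theorem 2. ∎

### 4.4 Intuition for Lemma 4

For $p\le1$, a binary-input channel can be replaced by an erasure channel that keeps its input with probability $\eta$. A trace inequality then separates the erased and unerased parts.

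For $p\ge1$, fix an arbitrary correlated weight on the inputs of $W\otimes V$. The output of $W$ affects the posterior only through one log-likelihood ratio $u$. Averaging over $V$ gives a function of $u$ that is never steeper, on the logit scale, than a true binary posterior. A single-crossing argument shows that a true posterior does at least as well. This step needs $u$ to be one-dimensional.

## 5 Discussion

### 5.1 The three ranges of molecule length

Let $C$ be the Shannon capacity of $W$, and let $d=0$.

**Corollary 1.** *For every $W$, we have $\alpha=1$ if and only if $\beta C\ge1$. For binary-input $W$ with $\eta>0$, we have $\alpha=\beta$ if and only if $1/\beta\ge1+\frac12\log(1/\eta)$.*

*Proof.* By Theorem 2, $\alpha=1$ exactly when $\beta F(p)\ge1$ for all $p$. The function $F$ is nonincreasing, so it suffices to show that $F(p)\to C$ as $p\to\infty$.

Jensen's inequality at a capacity-achieving input gives $\Psi_p(W)\ge2^C$. For the other direction, let $P$ be the capacity-achieving output law, let $s=p/(p-1)$, and let $D_s$ denote Rényi divergence. Hölder's inequality gives

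$$
\Big(\sum_yW^L(y|x)\pi_a(x|y)^{1/p}\Big)^p\le2^{D_s(W^L(\cdot|x)\|P^L)}\sum_yP^L(y)\pi_a(x|y).
$$

Summing over $x$ and using Lemma 5 gives $F(p)\le\max_xD_s(W(\cdot|x)\|P)$, which tends to $C$.

For the second claim, $F(p)\ge\log(1+\eta^p)\ge1+\frac p2\log\eta$ for all $p$. By Theorem 3, this is an equality up to $O(p^2)$ as $p\to0$. Substitute into Theorem 2. ∎

For binary inputs, the shortest molecules thus support almost one storage dimension per string, and Theorem 1 gives their capacity. Molecules with $\beta C\ge1$ store $M^{1-o(1)}$ bits. In between, $\alpha$ is strictly smaller than both $\beta$ and $1$, and Theorems 2 and 3 give its value.

### 5.2 General alphabets

Let $\operatorname{ind}(G)$ be the independence number of a graph $G$, and let $G^s$ be its $s$-th strong power. The Shannon capacity of $G$ is $\Theta(G)=\sup_s\operatorname{ind}(G^s)^{1/s}$ [20].

**Theorem 4.** *Given a graph $G$ and $\varepsilon>0$, one can compute a channel $W$ with rational entries, an integer $m$ and a parameter $\beta$ for which*

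$$
\log\Theta(G)\le\alpha/\beta-\log m\le\log\Theta(G)+\varepsilon .
$$

The proof is in Appendix F. No algorithm is known that computes $\Theta(G)$, and its value is unknown even for the 7-cycle. Extending Theorem 3 to all alphabets, in any form that can be evaluated to arbitrary precision, would give such an algorithm.

### 5.3 Outlook

Several cases remain open. Our model has no insertions. For $q>2$, the converse in Theorem 1 does not cover general matrices with zero entries or with more outputs than inputs. The channels in Theorem 4 have large alphabets, so a single-letter exponent for four-letter channels is not ruled out. Finally, our codes are random, and it would be useful to attain Theorem 1 with explicit ones.

## A Proof of Lemma 1

Let $\xi$ be a standard Gaussian vector, and put $f=\Gamma\xi/\sqrt a$ on the support of $a$. Each entry of $f$ has variance at most $1$. Call $\xi$ *good* if $\|f\|_\infty\le L$. For large $L$ this has probability at least $1/2$. For good $\xi$, define

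$$
\mu_\xi=a\Big(1+\frac{f-\sum_xa(x)f(x)}{2L}\Big).
$$

This is a distribution with $\mu_\xi\le2a$. By (1) and (T1),

$$
\chi(\xi,\xi'):=\sum_y\frac{(\mu_\xi V(y)-\mu_{\xi'}V(y))^2}{aV(y)}=\frac{(\xi-\xi')^{\mathsf T}H(\xi-\xi')}{4L^2},
$$

where $H=\Gamma^{\mathsf T}(T_a-\sqrt a\sqrt a^{\mathsf T})\Gamma$. The matrix $H$ is positive semidefinite, and by interlacing it has $n$ eigenvalues that are at least $\gamma$. Let $P$ project onto the corresponding eigenvectors.

Set $\rho=L^4/(M\gamma)$. Bounding the Gaussian density by its maximum shows that any set $\{\xi:\|P(\xi-\xi_0)\|^2<\rho n\}$ has probability at most $(e\rho)^{n/2}$. We can therefore choose $K=\lceil(e\rho)^{-n/2}/2\rceil$ good points greedily so that every pair has $\chi\ge nL^2/(4M)$. Also $\gamma\le\operatorname{tr}\Gamma\Gamma^{\mathsf T}\le1$, so $\log K=O(nL)$.

Let $\mu_1,\dots,\mu_K$ be the resulting distributions. Form codeword $i$ from $M$ independent samples of $\mu_i$. To compare $i$ with $j$, use

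$$
\varphi=\frac{\mu_iV-\mu_jV}{2aV},\qquad D=\chi/2 .
$$

We have $|\varphi|\le1$. The means of $\varphi$ under $\mu_iV$ and $\mu_jV$ differ by $D$, and both second moments are at most $D$.

Under either message, the sum of $\varphi$ over all reads is a sum of $M$ i.i.d. variables $Z$, one for each molecule. For integers $r\ge2$,

$$
\mathbb E|Z|^r\le\mathbb E[N_1^r]\,D\le r!\,c_0^rD ,
$$

where $c_0$ depends only on $Q$. By Bernstein's inequality, thresholding the sum at the midpoint of its two means fails with probability at most $e^{-cMD}$, for some $c=c(Q)>0$.

The decoder selects the message that wins all its comparisons. Its error probability, averaged over codebooks, is at most $Ke^{-cnL^2/8}=o(1)$. Some codebook does at least as well. ∎

## B Proof of Lemma 2

Let a genie arrange the reads in rounds. Round $s$ contains the $s$-th read of every molecule with $N_i\ge s$, in an independent, uniformly random order. The sizes of the rounds are independent of the message, and we condition on them.

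Fix a codeword with pool $\mu$. Let $\mathsf P$ be the law of its $N$ reads. Each read has marginal law $\mu V$.

We first compare $\mathsf P$ with $(\mu V)^{\otimes N}$. Apply the chain rule for divergence. By convexity, we may also condition on all the $N_i$ and on the molecules already read in the current round. If $j$ molecules remain in that round, the next read has law $\hat\mu_jV$, where $\hat\mu_j$ is their empirical distribution.

Before this extra conditioning, the remaining molecules form a uniformly random $j$-subset of the codeword. Sampling without replacement has at most the variance of sampling with replacement. Hence

$$
\mathbb E\,D(\hat\mu_jV\|\mu V)\le\log e\sum_y\frac{\operatorname{Var}\hat\mu_jV(y)}{\mu V(y)}\le\frac{\log e}{j}\operatorname{tr}T_\mu .
$$

Each round contributes $O(Lt)$. The expected number of rounds is $\mathbb E\max_iN_i=O(L)$. The divergence from $(\mu V)^{\otimes N}$ is therefore $O(L^2t)$ on average.

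Next, mix each $P\in\mathcal N$ with the uniform distribution on reads, giving the latter weight $1/M$. Call the result $P'$. For the element $P$ that covers $\mu V$, we have $h^2(\mu V,P')=O(\epsilon+1/M)$ and $\mu V/P'\le2^{O(L)}$.

The elementary bound $u\ln u-u+1=O\big((1+[\ln u]^+)(\sqrt u-1)^2\big)$ then gives $D(\mu V\|P')=O(L(\epsilon+1/M))$. Because each read has law $\mu V$,

$$
D(\mathsf P\|P'^{\otimes N})=D(\mathsf P\|(\mu V)^{\otimes N})+N\,D(\mu V\|P').
$$

Use the uniform mixture of the laws $P'^{\otimes N}$ as a reference output law. Since $\mathbb EN=\lambda M$ and $t\ge1$, the mutual information is at most $\log|\mathcal N|+O(LM\epsilon+L^2t)$. Fano's inequality finishes the proof. ∎

## C Proof of Lemma 3

Call a string *balanced* if each letter occurs $L/q\pm L^{2/3}$ times. The fraction of unbalanced strings is $e^{-\Omega(L^{1/3})}$.

**Reduction to $d=0$.** Let $V_\ell$ be the read channel conditioned on output length $\ell$, and let $p_\ell$ be the probability of that length. Then

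$$
T_a(V)=\sum_\ell p_\ell\,T_a(V_\ell)\succeq(1-d)^LT_a(W^L).
$$

This lower bound uses only the reads of full length.

The channel matrix $V_\ell$ has rank at most $q^\ell$. The terms with $\ell<L-\sqrt L$ therefore have total rank $O(q^{L-\sqrt L})$. The remaining lengths have total probability $(1-d)^L2^{o(L)}$, and $T_a(V_\ell)\preceq T_a(W^L)$ by (T3). So it suffices to prove both parts for $d=0$.

**Part (a).** Choose $b>0$ with $\det T_b(W)$ close to $\Delta$. The eigenvalues for $b^{\otimes L}$ are indexed by strings, and those indexed by balanced strings equal $(\det T_b)^{L/q}2^{O(L^{2/3})}$.

Restrict $b^{\otimes L}$ to the balanced strings and normalize it. Its nonzero entries are $q^{-L}2^{O(L^{2/3})}$. By (T2) and interlacing, the restriction loses only $o(q^L)$ of these large eigenvalues.

**Part (b), identity channel.** This is immediate from $T_a\preceq I$.

**Part (b), binary input.** Let $k=\lceil2^L/L^2\rceil$. For $p\le1$, Lemma 4(a) gives $k\tau_k^p\le(1+\eta^p)^L$. Hence

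$$
\tau_k\le L^{2/p}\Big(\frac{1+\eta^p}2\Big)^{L/p}.
$$

As $p\to0$, we have $((1+\eta^p)/2)^{1/p}\to\sqrt\eta$. Choose $p$ small enough in terms of $\delta$.

**Part (b), positive square matrix.** Write $c=\operatorname{cap}(W)$. Since $W$ is positive, the ratio defining $c$ diverges at the boundary of the simplex. The infimum is thus attained at some $b>0$. Stationarity gives $\sum_y\pi_b(x|y)=1$ for each $x$. So $\pi=\pi_b$ is a doubly stochastic matrix with positive entries.

Split the balanced strings in the support of $a$ into $O(L)$ classes, within each of which $a$ varies by a factor of at most $2$. Set aside the unbalanced strings and all classes with fewer than $q^L/L^4$ elements. These account for $O(q^L/L^3)$ rows of $A_a$.

Let $B$ be one of the other classes. For a balanced output $y$,

$$
1_BW^L(y)=\sum_{x\in B}\pi^L(x|y)\,\frac{\prod_i bW(y_i)}{\prod_i b(x_i)}=\pi^L(B|y)\;c^{L/q}\,2^{O(L^{2/3})}. \tag{3}
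$$

Let $y$ be uniform and put $Z=\log\pi^L(B|y)\le0$. Changing one letter of $y$ changes $Z$ by $O(1)$, because $\pi$ is positive. Double stochasticity gives $\mathbb E2^Z=|B|/q^L\ge L^{-4}$. Therefore $2^Z\ge L^{-4}/2$ with probability at least $L^{-4}/2$.

By the bounded differences inequality, $|Z-\mathbb EZ|\le L^{2/3}$ except with probability $e^{-\Omega(L^{1/3})}$. These two events must intersect. It follows that $Z\ge-3L^{2/3}$ for all but an $e^{-\Omega(L^{1/3})}$ fraction of outputs.

Set aside the exceptional and unbalanced columns. We have $aW^L(y)\ge(\min_Ba)\,1_BW^L(y)$. By (3), the rest of the block $1_BA_a$ therefore has the form $D_1W^LD_2$, with diagonal matrices satisfying

$$
\|D_1\|^2\|D_2\|^2\le c^{-L/q}2^{O(L^{2/3})}.
$$

The singular values of $W^L$ are products of singular values of $W$. All but an $e^{-\Omega(L^{1/3})}$ fraction of them equal $|\det W|^{L/q}2^{O(L^{2/3})}$.

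Now sum over the $O(L)$ classes. The matrix $A_a$ is the sum of a matrix of rank $O(q^L/L^3)$ and a matrix of squared norm at most $((\det W)^2/c)^{L/q}2^{o(L)}$. This proves part (b). ∎

## D Proof of Lemma 4

Let $a(i,x)>0$ be a weight, where $i\in\{0,1\}$ is the input of $W$ and $x$ is the input of $V$.

### D.1 Proof of (a)

For a weight $b$ on $\{0,1\}$, the eigenvalues of $T_b(W)$ are $1$ and a number at most $\eta$. By (1),

$$
\sum_y\frac{(\nu W(y))^2}{bW(y)}\le(1-\eta)\frac{(\nu_0+\nu_1)^2}{b_0+b_1}+\eta\Big(\frac{\nu_0^2}{b_0}+\frac{\nu_1^2}{b_1}\Big).
$$

For each output $z$ of $V$, apply this with $b_i=\sum_xa(i,x)V(z|x)$ and $\nu_i=\sum_x\nu(i,x)V(z|x)$. Summing over $z$ gives

$$
T_a(W\otimes V)\preceq(1-\eta)X+\eta Y .
$$

Here $X$ is the matrix of the channel that erases $i$, and $Y$ is the matrix of the channel that reveals $i$. By (T3), $X\preceq Y$.

The nonzero eigenvalues of $X$ are those of $T_{a(0,\cdot)+a(1,\cdot)}(V)$, and $Y=T_{a(0,\cdot)}(V)\oplus T_{a(1,\cdot)}(V)$. Hence $\operatorname{tr}X^p\le\Phi_p(V)$ and $\operatorname{tr}Y^p\le2\Phi_p(V)$.

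It remains to prove that, for $0\preceq X\preceq Y$ and $0<p\le1$,

$$
\operatorname{tr}\big(\eta Y+(1-\eta)X\big)^p\le\eta^p\operatorname{tr}Y^p+(1-\eta^p)\operatorname{tr}X^p. \tag{4}
$$

By continuity, assume that $X$ is invertible and $\eta>0$. The function $t\mapsto t^{p-1}$ reverses the order on positive definite matrices [21], and $\eta Y+sX\succeq(\eta+s)X$. Therefore

$$
\frac{d}{ds}\operatorname{tr}(\eta Y+sX)^p=p\operatorname{tr}\big[X(\eta Y+sX)^{p-1}\big]\le p(\eta+s)^{p-1}\operatorname{tr}X^p .
$$

Integrating over $0\le s\le1-\eta$ proves (4). The right side of (4) is at most $(1+\eta^p)\Phi_p(V)$. ∎

### D.2 Proof of (b)

Put $r=1/p\le1$ and $K=\Psi_p(V)$. We use the reverse Minkowski inequality: $\|f\|_r+\|g\|_r\le\|f+g\|_r$ for $f,g\ge0$. Let $s(u)=e^u/(1+e^u)$ and $u_y=\ln(W(y|1)/W(y|0))$.

For $u\in[-\infty,\infty]$, multiply the weights $a(1,\cdot)$ by $e^u$. Let $\pi_u(i,x|z)$ be the resulting posterior given the output $z$ of $V$, defined by its limits at $u=\pm\infty$. The posterior given both outputs $(y,z)$ is $\pi_{u_y}(i,x|z)$. Define

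$$
f_{i,x}(u)=\Big(\sum_zV(z|x)\,\pi_u(i,x|z)^r\Big)^{1/r},\qquad G_i(u)=\frac1K\sum_xf_{i,x}(u).
$$

The sum $\pi_u(0,x|z)+\pi_u(1,x|z)$ is a posterior for $V$. So reverse Minkowski gives $G_0+G_1\le1$. A second application bounds the objective of $\Psi_p(W\otimes V)$ at $a$ by

$$
K\sum_{i=0,1}\Big(\sum_yW(y|i)\,G_i(u_y)^r\Big)^{1/r}. \tag{5}
$$

**A bound on the slope.** Write $G=G_1$. For finite constants $v_z$, we have $\pi_u(1,x|z)=s(u+v_z)\,\pi_\infty(1,x|z)$. Hence

$$
G=\sum_xc_xm_x,\qquad m_x(u)=\big(\mathbb E\,s(u+U_x)^r\big)^{1/r},
$$

for suitable finitely supported random variables $U_x$. The coefficients are $c_x=f_{1,x}(\infty)/K>0$, and their sum is at most $1$. In particular, $0<G<1$ on $\mathbb R$.

Since $s'=s(1-s)$, Jensen's inequality gives

$$
m_x'=m_x-m_x^{1-r}\,\mathbb E\,s(u+U_x)^{1+r}\le m_x-m_x^2 .
$$

By Cauchy–Schwarz, $G'\le G-G^2$. Equivalently,

$$
\ln\frac{G(u)}{1-G(u)}-u\quad\text{is nonincreasing in }u. \tag{6}
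$$

**Replacing $G$ by a posterior.** Let $\mathcal Y_0$ be the set of outputs that are possible under both inputs. If it is empty, then $\Psi_p(W)=2$ and (5) suffices. Otherwise, use continuity to choose $c\in\mathbb R$ such that

$$
\sum_{y\in\mathcal Y_0}W(y|1)D_y=0,\qquad D_y=G(u_y)^r-s(u_y+c)^r .
$$

By (6), there is a point $u^*$ such that $D_y\ge0$ for $u_y<u^*$ and $D_y\le0$ for $u_y>u^*$. Thus

$$
\sum_{y\in\mathcal Y_0}W(y|1)e^{-ru_y}D_y=\sum_{y\in\mathcal Y_0}W(y|1)\big(e^{-ru_y}-e^{-ru^*}\big)D_y\ge0 .
$$

The function $v\mapsto(1-v^{1/r})^r$ is concave on $[0,1]$. Its derivative at $s(u+c)^r$ is $-e^{(1-r)(u+c)}$. Using $W(y|0)=e^{-u_y}W(y|1)$, we obtain

$$
\sum_{y\in\mathcal Y_0}W(y|0)\Big[(1-G(u_y))^r-(1-s(u_y+c))^r\Big]\le-e^{(1-r)c}\sum_{y\in\mathcal Y_0}W(y|1)e^{-ru_y}D_y\le0 .
$$

Recall that $G_0\le1-G$. So neither term of (5) decreases when $(G_0,G_1)$ is replaced on $\mathcal Y_0$ by the posterior of $W$ for the weight $(1,e^c)$. Outside $\mathcal Y_0$, this posterior assigns probability $1$ to the only possible input, so the replacement cannot decrease (5) there either. Hence (5) is at most $K\Psi_p(W)$. ∎

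## E Proof of Lemma 5

**Upper bound.** We use complex interpolation for Schatten norms [22], in the following form. Let $A(z)$ be a bounded analytic matrix function on $0\le\operatorname{Re}z\le1$. Suppose its operator norm is at most $1$ on $\operatorname{Re}z=0$, and its Frobenius norm is at most $H$ on $\operatorname{Re}z=1$. Then the Schatten $2p$-norm of $A(1/p)$ is at most $H^{1/p}$.

Fix $a>0$ and write $\pi=\pi_a$. Put

$$
g_x=\sum_yV(y|x)\pi(x|y)^{1/p},\qquad S(x,y)=V(y|x)\pi(x|y)^{1/p}/g_x .
$$

On the entries where $V(y|x)>0$, define

$$
A(z)(x,y)=g_x^{pz/2}\,S(x,y)^{1/2}\,\pi(x|y)^{(1-z)/2},
$$

and set the other entries to zero. Then $A(1/p)=A_a$.

On $\operatorname{Re}z=0$, the entries have modulus $\sqrt{S(x,y)\pi(x|y)}$. Since $\sum_yS(x,y)=1$ and $\sum_x\pi(x|y)\le1$, Cauchy–Schwarz bounds the operator norm by $1$. On $\operatorname{Re}z=1$, the squared Frobenius norm is $\sum_xg_x^p$. Interpolation gives $\operatorname{tr}T_a^p\le\sum_xg_x^p$.

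**Lower bound.** Fix $b>0$ on $\mathcal X$, and let $\psi$ be the objective of $\Psi_p(W)$ at $b$. Take $a=b^{\otimes L}$ and $V=W^L$, so that $\sum_xg_x^p=\psi^L$. All nonzero posteriors are at least $2^{-J}$ for some $J=O(L)$.

Let $w_j(x)$ be the probability that $\pi(x|Y)\ge2^{-j}$ when $x$ is sent. Then $g_x\le\sum_{j=0}^J2^{(1-j)/p}w_j(x)$, and so

$$
\psi^L\le2(J+1)^{p-1}\sum_{j=0}^J\sum_x2^{-j}w_j(x)^p. \tag{7}
$$

For fixed $j$, form a set $B$ by keeping each string independently with probability $2^{-j}$. Given $x\in B$, Jensen's inequality shows that

$$
\mathbb E\,\pi_{a1_B}(x|y)\ge\frac{\pi(x|y)}{\pi(x|y)+2^{-j}}.
$$

The diagonal entry $T_{a1_B}(x,x)=\sum_yV(y|x)\pi_{a1_B}(x|y)$ thus has conditional mean at least $w_j(x)/2$.

For $p\ge1$, we have $\operatorname{tr}T^p\ge\sum_xT(x,x)^p$. Averaging over $B$ gives

$$
\Phi_p(W^L)\ge\sum_x2^{-j}\big(w_j(x)/2\big)^p .
$$

With (7), this yields $\psi^L\le2^{p+1}(J+1)^p\Phi_p(W^L)$. Hence $F(p)\ge\log\psi$. ∎

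## F Proof of Theorem 4

Let $G$ have $n$ vertices, and write $\Theta=\Theta(G)$. Fix a rational $p\in(0,1/2]$ with $p(\log n+3)\le\varepsilon$. Choose a rational $\delta>0$ so small that $\omega=(1-\delta)/(n\delta)$ satisfies $n\omega^{-p}\le p$. Then choose $m$ with $n+1\le pm\delta^p$, and set $1/\beta=\log(nm/\delta)$.

The inputs of $W$ are pairs $(v,j)$, with $v$ a vertex and $1\le j\le m$. Let $W=\delta I+(1-\delta)U$. The channel $U$ picks a uniform pair $(v',j')$. It outputs this pair if $v'$ is adjacent to $v$, and an erasure otherwise.

**Lower bound.** Take the uniform weight on the inputs of $W^s$ whose vertex string lies in a maximum independent set of $G^s$. Each such input, viewed as an output, can come only from itself. Therefore $T_a\succeq\delta^sI$ on the support.

It follows that $F(p')\ge\log(m\Theta\delta^{p'})$ for every $p'>0$. Since $n\ge\Theta$, Theorem 2 gives $\alpha/\beta\ge\log(m\Theta)$.

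**Upper bound.** We claim that, for every $s$ and every positive weight $a$ on the inputs of $W^s$,

$$
\sum_u\Big(\frac{\delta^{2s}a(u)}{aW^s(u)}\Big)^p\le2\big(m\delta^p\Theta(1+p)\big)^s. \tag{8}
$$

We first deduce the theorem from (8). For $0<t\le1$, the sum of the $t$-th powers of the singular values is subadditive (Rotfel'd's inequality [21]).

Fix a positive weight $a$ for $W^L$. Expand $W^L=\sum_SV_S$, where $V_S$ uses $\delta I$ on the coordinates in $S$ and $(1-\delta)U$ elsewhere. Put $A_S(x,y)=\sqrt{a(x)}\,V_S(y|x)/\sqrt{aW^L(y)}$. Then

$$
\operatorname{tr}T_a^p\le\sum_S\operatorname{tr}(A_SA_S^{\mathsf T})^p .
$$

Fix $S$ and let $s=|S|$. In the denominators of $A_S$, replace $W$ by $(1-\delta)U$ outside $S$. This can only increase $A_SA_S^{\mathsf T}$. The output indices $j'$ outside $S$ are now uniform and can be summed out. What remains is a sum of matrices $C_z$, one for each of the $(n+1)^{L-s}$ strings $z$ of vertices and erasures outside $S$.

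Let $b(z|x)\le1$ be the probability of producing $z$ with noise in every coordinate outside $S$. Put $a_z(u)=\sum_{x:x_S=u}a(x)b(z|x)$. This weight is either positive or identically zero, and in the latter case $C_z=0$. Otherwise $C_z$ is a sum of rank-one matrices with disjoint supports, one for each $u$. Their eigenvalues are

$$
\frac{\delta^{2s}\sum_{x:x_S=u}a(x)b(z|x)^2}{a_zW^s(u)}\le\frac{\delta^{2s}a_z(u)}{a_zW^s(u)} .
$$

Apply (8), and sum over $z$ and $S$. This gives

$$
F(p)\le\log\big(n+1+m\delta^p\Theta(1+p)\big)\le\log\big(m\delta^p\Theta(1+2p)\big).
$$

By Theorem 2, $\alpha/\beta\le\log(m\Theta)+p(\log n+3)$, as required.

**Proof of (8).** For each coordinate $i$ and vertex $v$, choose an independent uniform index $J(i,v)$. For a vertex string $\mathbf v$, write $J(\mathbf v)=(J(i,v_i))_i$ and $\tilde a(\mathbf v)=a(\mathbf v,J(\mathbf v))$.

Write $\mathbf v'\simeq\mathbf v$ if the two strings are equal or adjacent in $G^s$, and let $d_H$ denote Hamming distance. By the definition of $W$,

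$$
aW^s(\mathbf v,\mathbf j)=\delta^s\,\mathbb E\Big[\sum_{\mathbf v'\simeq\mathbf v}\omega^{d_H(\mathbf v,\mathbf v')}\tilde a(\mathbf v')\ \Big|\ J(\mathbf v)=\mathbf j\Big].
$$

By Jensen's inequality, the left side of (8) is at most $(m\delta^p)^s\,\mathbb E\sum_{\mathbf v}w(\mathbf v)^p$, where

$$
w(\mathbf v)=\frac{\tilde a(\mathbf v)}{\sum_{\mathbf v'\simeq\mathbf v}\omega^{d_H(\mathbf v,\mathbf v')}\tilde a(\mathbf v')}\le1 .
$$

Adjacent strings satisfy $w(\mathbf v)w(\mathbf v')\le\omega^{-2d_H(\mathbf v,\mathbf v')}$. So within $Z_t=\{\mathbf v:w(\mathbf v)>\omega^{-t}\}$, adjacent strings have Hamming distance less than $t$. Choosing an independent set in $Z_t$ greedily shows that

$$
|Z_t|\le\Theta^s\sum_{i<t}\binom sin^i .
$$

Finally, since $n\omega^{-p}\le p\le1/2$,

$$
\sum_{\mathbf v}w(\mathbf v)^p\le\sum_{t\ge1}\omega^{-p(t-1)}|Z_t|\le\frac{\Theta^s(1+n\omega^{-p})^s}{1-\omega^{-p}}\le2\big(\Theta(1+p)\big)^s .
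$$

This proves (8), and with it Theorem 4. ∎
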